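\documentclass[12pt]{amsart}

\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\textbf{Remark}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\sW}{\mathscr W}
\newcommand{\sH}{\mathscr H}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\be}{\mathbf e}
\newcommand{\vf}{\mathbf f}
\newcommand{\vp}{\varphi}
\newcommand{\oa}{\bar\alpha}
\newcommand{\ob}{\bar\beta}
\newcommand{\og}{\bar\gamma}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
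\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Div}{div}
\def\Xint#1{\mathchoice
 {\XXint\displaystyle\textstyle{#1}}{\XXint\textstyle\scriptstyle{#1}}%
 {\XXint\scriptstyle\scriptscriptstyle{#1}}%
 {\XXint\scriptscriptstyle\scriptscriptstyle{#1}}\!\int}
\def\XXint#1#2#3{{\setbox0=\hbox{$#1{#2#3}{\int}$}
 \vcenter{\hbox{$#2#3$}}\kern-.5\wd0}}
\def\avgint{\Xint-}

\begin{document}

\title[$H=W$ beyond matrix $\A_p$]
{Unbounded perturbations of matrix $\A_p$ weights and a sharp condition for $H=W$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that for $1<p<\infty$ the Meyers--Serrin theorem, $H=W$, holds for matrix weights that differ from a matrix $\A_p$ weight by an unbounded factor, provided the moments of this factor satisfy a divergence condition. This extends the theorem of Cruz-Uribe, Moen and Rodney on matrix $\A_p$ weights and the theorem of Zhikov on scalar weights. For general matrix weights the threshold is doubly exponential integrability, so the direct analog of Zhikov's theorem is false. Our condition is optimal in every dimension $n\geq 3$, and optimal up to a logarithm in the plane. No such result holds when $p=1$.
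\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the density of smooth functions in degenerate Sobolev spaces. Given an $n\times n$ matrix weight $W$ and a scalar weight $v$ on a domain $\Omega\subset\R^n$, let $\sW^{1,p}_W(\Omega)$ be the space of those $u\in W^{1,1}_{\rm loc}(\Omega)$ for which
\[ \|u\|_{L^p(v)}+\|W^{1/p}\nabla u\|_{L^p}<\infty, \]
and let $\sH^{1,p}_W(\Omega)$ be the closure of its smooth elements. Without weights the two spaces coincide, by the theorem of Meyers and Serrin~\cite{MS}. They can differ even when $W$ is a scalar weight all of whose powers are integrable: see~\cite{CS,Z98}.

Two sufficient conditions for equality are the starting point of our work. Cruz-Uribe, Moen and Rodney~\cite[Theorem~5.3]{CMR} proved that $H=W$ if $W$ is a matrix $\A_p$ weight and $v=|W|$. Their proof rests on the uniform boundedness of mollifiers, which has since been extended to pairs of weights~\cite{CIM} and to variable exponents~\cite{CP}. For scalar weights one can go beyond the Muckenhoupt class. Zhikov~\cite{Z13} proved that $H=W$ for the weight $\omega\omega_0$ if $\omega_0\in A_p$ and
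\begin{equation}\label{eqn:zhikov}
\liminf_{q\to\infty}q^{-p}\|\omega\|_{L^q(\omega_0)}\|\omega^{-1}\|_{L^q(\omega_0)}<\infty .
\end{equation}
This is a condition of exponential integrability. (He treated $p=2$; for other exponents and for metric spaces, see~\cite{APS,ZS}.) The proof uses Lipschitz truncation. That construction controls the length of the gradient but not its direction, and so it is not suited to matrix weights whose eigenvalues are not comparable.

We will determine how far a matrix weight can be from the class $\A_p$ before $H=W$ fails. Given $U\in\A_p$, let
\begin{equation}\label{eqn:abc}
\alpha=|U^{1/p}W^{-1/p}|,\qquad \beta=|W^{1/p}U^{-1/p}|,\qquad
\gamma=1+\log\big(|U^{1/p}||U^{-1/p}|\big).
\end{equation}
Thus $\alpha^{-1}|U^{1/p}\xi|\leq|W^{1/p}\xi|\leq\beta|U^{1/p}\xi|$, while $\gamma$ measures the eccentricity of $U$. Our main result, Theorem~\ref{thm:main}, is that for $1<p<\infty$ and for every $v$ we have $H=W$ if, locally,
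\begin{equation}\label{eqn:main}
\int_1^\infty\frac{dq}{\|\alpha\|_q\|\beta\|_q\|\gamma\|_q}=\infty .
\end{equation}
Every $\A_p$ weight satisfies $\|\gamma\|_q\lesssim q$. Hence, with no restriction on $U$, it is enough that
\begin{equation}\label{eqn:general}
\int_1^\infty\frac{dq}{q\,\|\alpha\|_q\|\beta\|_q}=\infty .
\end{equation}
This holds, for instance, if $\exp\exp(c\max(\alpha,\beta)^2)$ is integrable for some $c>0$. For $p>1$, the theorem of~\cite{CMR} is the case $\alpha=\beta=1$, and Zhikov's theorem is contained in the case $\gamma=1$.

The second exponential cannot be removed. In Theorem~\ref{thm:sharp} we show that when $n\geq3$, \eqref{eqn:main} and~\eqref{eqn:general} are the best possible conditions on the growth of these norms. When $n=2$ we obtain slightly less: our examples require the integral in~\eqref{eqn:general} to converge after the integrand is multiplied by $\log q$. So the threshold is doubly exponential in the plane as well, but we have not found its exact position there. When $p=1$, no growth condition short of boundedness suffices.

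The paper is arranged as follows. Section~\ref{section:weights} contains the facts about weights that we use. In Section~\ref{section:truncation} we construct our main tool, a substitute for Lipschitz truncation that nearly preserves the direction of the gradient. In Section~\ref{section:HW} we prove that $H=W$, together with a version up to the boundary. The last three sections are devoted to examples. In Section~\ref{section:cells} we build certain periodic functions, in Section~\ref{section:sharp} we iterate them to prove sharpness, and in Section~\ref{section:p=1} we treat $p=1$.

We end by fixing notation. The operator norm of a matrix is written $|\cdot|$, the $L^q$ norm with respect to Lebesgue measure is $\|\cdot\|_q$, and $\avgint$ denotes an average. By $A\lesssim B$ we mean $A\leq CB$, where $C$ does not depend on the parameters that vary in the argument at hand; $A\approx B$ means that this holds in both directions. Except in Section~\ref{section:p=1}, $1<p<\infty$.

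\section{Scalar and matrix weights}
\label{section:weights}

A scalar weight is a locally integrable function that is positive a.e. Let $M$ be the uncentered maximal operator over balls, and let $M_sf=M(|f|^s)^{1/s}$. The following properties of the Muckenhoupt classes are in~\cite[Chapter~7]{D}. If $w\in A_p$, then $M$ is bounded on $L^p(w)$ and on $L^{p'}(w^{1-p'})$, and $w\in A_{p/s}\cap L^s_{\rm loc}$ for some $s>1$. If $w,\sigma\in A_1$, then $w\sigma^{1-p}\in A_p$. If $0<M_sf<\infty$ a.e., then $(M_sf)^a\in A_1$ for $0<a<s$.

A matrix weight is a locally integrable function whose values are symmetric, positive definite $n\times n$ matrices.

\begin{definition}
A matrix weight $U$ on $\R^n$ belongs to $\A_p$ if
\[ \sup_Q\avgint_Q\Big(\avgint_Q|U^{1/p}(x)U^{-1/p}(y)|^{p'}\,dy\Big)^{p/p'}dx<\infty, \]
where $Q$ ranges over all cubes.
\end{definition}

A diagonal matrix with entries in $A_p$ is in $\A_p$. If a weight satisfies the $\A_p$ condition on the subcubes of a cube, then its extension by repeated reflection across the faces is in $\A_p$. Since our hypotheses are local, nothing is lost by taking $U$ to be defined on $\R^n$.

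\begin{lemma}\label{lemma:Ap}
Let $U\in\A_p$ and $V=U^{1/p}$. There exists $s>1$ such that $|V|\in L^{sp}_{\rm loc}$, $|V^{-1}|\in L^{sp'}_{\rm loc}$, and for all vector fields $\vf$ and $\bb$,
\begin{align}
\int\sup_{r>0}\avgint_{B(y,r)}|\vf(y)\cdot\bb(x)|\,dx\,dy&\lesssim\|V\vf\|_p\|V^{-1}\bb\|_{p'},\label{eqn:CG}\\
\int M_s\vf\;M\bb\,dx&\lesssim\big\||V|\,\vf\big\|_p\|V^{-1}\bb\|_{p'}.\label{eqn:scalar}
\end{align}
\end{lemma}

\begin{proof}
We have $U^{-p'/p}\in\A_{p'}$ by~\cite[Corollary~3.3]{R}, and so $|V|^p\in A_p$ and $|V^{-1}|^{p'}\in A_{p'}$ by~\cite[Corollary~2.3]{G}. This gives the integrability. Since $|\bb|\leq|V||V^{-1}\bb|$, it also gives~\eqref{eqn:scalar}, by H\"older's inequality. The maximal theorem of Christ and Goldberg~\cite{CG,G}, applied to $U^{-p'/p}$, states that
\[ \Big\|\sup_{r>0}\avgint_{B(\cdot,r)}|V^{-1}(\cdot)\bb(x)|\,dx\Big\|_{p'}\lesssim\|V^{-1}\bb\|_{p'}. \]
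As $\vf(y)\cdot\bb(x)=V(y)\vf(y)\cdot V^{-1}(y)\bb(x)$, this implies~\eqref{eqn:CG}.
\end{proof}

\section{Truncation by level sets}
\label{section:truncation}

In this section fix a compactly supported $u\in W^{1,1}(\R^n)$ with $0\leq u\leq1$. Let $f=|\nabla u|$ and $O_\lambda=\{Mf>\lambda\}$; then $|O_\lambda|\lesssim\|f\|_1/\lambda$. Decompose $O_\lambda$ into Whitney cubes $P$, with $\diam P\leq\dist(P,O_\lambda^c)\leq4\diam P$. The average of $f$ over any ball that meets $P$ and has radius at least $\diam P$ is $\lesssim\lambda$. In particular, $\int_Pf\lesssim\lambda|P|$. Also fix a non-negative $\phi\in C_c^\infty(B(0,1))$ with integral $1$, and let $\phi_r(x)=r^{-n}\phi(x/r)$.

The classical Lipschitz truncation (see~\cite{AF}) replaces $u$ on $O_\lambda$ by an extension of its values on $O_\lambda^c$. We use that extension only to select a radius, and then mollify each level set of $u$ separately.

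\begin{lemma}\label{lemma:trunc}
Given $\lambda\geq1$, $L\geq8$ and $\eta>0$, let $O=O_\lambda$. There exist $u_*\in C_c^\infty(\R^n)$ with $0\leq u_*\leq1$, a kernel $k\geq0$, a function $r>0$ and a vector field $\be$ such that
\begin{equation}\label{eqn:trunc}
\nabla u_*(x)=\phi_\eta*(\chi_{O^c}\nabla u)(x)+\int_Ok(x,y)\nabla u(y)\,dy+\be(x).
\end{equation}
If $Tf(x)=\int_Ok(x,y)f(y)\,dy$ and $1<\tau<\infty$, then the following hold with constants depending only on $n$, $\phi$ and $\tau$.
\begin{enumerate}
\item $k(x,y)\lesssim r(y)^{-n}\chi_{B(y,2r(y))}(x)$, and $k(x,y)=0$ unless $x-y$ is a positive multiple of a point of $\supp\phi$.
\item If $y$ lies in the Whitney cube $P$ and $h\geq0$, then $\int k(x,y)h(x)\,dx\lesssim L^n\inf_PMh$. Moreover, $\|Tf\|_\tau\lesssim L^n\lambda|O|^{1/\tau}$.
\item $|\be|\leq2L^{-1}Tf$ and $\|\be\|_\tau\lesssim\lambda|O|^{1/\tau}\log L$.
\item If $\lambda\to\infty$ and $\eta\to0$, with $L$ varying arbitrarily, then $u_*\to u$ a.e., and $\supp u_*$ is eventually contained in any given neighborhood of $\supp u$.
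\end{enumerate}
\end{lemma}

\begin{remark}
The essential property is (3). The error $\be$ is of size $1/L$ in $L^1$, yet it grows only logarithmically with $L$ in each $L^\tau$. It can therefore be made negligible against any function that is integrable to a power greater than $1$.
\end{remark}

\begin{proof}
For a.e.\ $x$ and $y$ we have $|u(x)-u(y)|\lesssim|x-y|(Mf(x)+Mf(y))$. Hence there is a $c\lambda$-Lipschitz function $u_\lambda:\R^n\to[0,1]$, $c=c(n)$, that equals $u$ a.e.\ on $O^c$. Let
\[ \delta(x)=\dist(x,O^c),\qquad d(x,t)=\delta(x)+\frac{|t-u_\lambda(x)|}{c\lambda}. \]
Then $d$ is $2$-Lipschitz in $x$. If we mollify $\max(\eta,d/L+\eta/4)$ in $(x,t)$ at a small enough scale, we get a smooth function $\rho$ such that
\[ \max(\eta,d/L)\leq\rho\leq\eta+d/L,\qquad|\nabla_x\rho|\leq2/L, \]
and $\rho=\eta$ on a neighborhood of $\{d/L\leq\eta/2\}$. Define
\[ \Theta(x,t,r)=\phi_r*\chi_{\{u>t\}}(x),\qquad u_*(x)=\int_0^1\Theta(x,t,\rho(x,t))\,dt . \]
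For $0\leq t\leq 1$ we have $\rho\leq\eta+C|O|^{1/n}+C/\lambda$. Since $u=\int_0^1\chi_{\{u>t\}}\,dt$, property (4) follows from the Lebesgue differentiation theorem and dominated convergence.

Let $k(x,y)=\phi_{\rho(x,u(y))}(x-y)$ and $r(y)=\rho(y,u(y))$. If $k(x,y)\neq0$, then $|x-y|<\rho(x,u(y))$, and so $r(y)/2\leq\rho(x,u(y))\leq2r(y)$. This proves (1). If $y\in P$, then $r(y)\geq\delta(y)/L\geq\diam P/L$. Thus $B(y,2Lr(y))\supset P$, and we get the first inequality in (2). The second follows by duality, since
\[ \int Tf\cdot h\lesssim L^n\sum_P\inf_PMh\int_Pf\lesssim L^n\lambda\int_OMh . \]

We now compute $\nabla u_*$. If $\Psi(y,t)$ is smooth and compactly supported in $y$, then the chain rule for $y\mapsto\int_0^{u(y)}\Psi(y,t)\,dt$ gives
\begin{equation}\label{eqn:parts}
\int_0^1\int_{\{u>t\}}\partial_{y_i}\Psi(y,t)\,dy\,dt=-\int\Psi(y,u(y))\,\partial_iu(y)\,dy .
\end{equation}
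By approximation, this remains true if $\Psi$ is multiplied by the characteristic function of an interval in $t$. Therefore,
\[ \nabla u_*(x)=\int k(x,y)\nabla u(y)\,dy+\be(x),\qquad
\be(x)=\int_0^1\partial_r\Theta(x,t,\rho(x,t))\nabla_x\rho(x,t)\,dt. \]
Since $\partial_r\phi_r(x-y)=\Div_y\big(\frac{x-y}{r}\phi_r(x-y)\big)$, a second use of~\eqref{eqn:parts} yields
\begin{equation}\label{eqn:error}
\be(x)=\int k(x,y)\,\frac{(y-x)\cdot\nabla u(y)}{\rho(x,u(y))}\,\nabla_x\rho(x,u(y))\,dy .
\end{equation}
For a.e.\ $y\notin O$ we have $d(y,u(y))=0$ and $r(y)=\eta$. For such $y$, if $|x-y|\leq2\eta$, then $d(x,u(y))/L\leq\eta/2$. Hence $k(x,y)=\phi_\eta(x-y)$, and these $y$ do not contribute to~\eqref{eqn:error}. This proves~\eqref{eqn:trunc} and the first inequality in (3).

For the second, write $\be=\be_1+\be_2$, where $\be_1(x)$ is the part of the integral in $t$ over the interval $I_x=\{t:d(x,t)\leq L\delta(x)\}$. Then $\be_1=0$ off $O$, and since $|\partial_r\Theta|\lesssim1/r$, on $O$ we have
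\[ |\be_1(x)|\lesssim\int_{I_x}\frac{dt}{d(x,t)}\lesssim\lambda\log L . \]
The field $\be_2$ is given by~\eqref{eqn:error} with the restriction $u(y)\notin I_x$. For such $y$, $\delta(x)\leq\rho(x,u(y))$. If also $k(x,y)\neq0$, then $\delta(y)\leq2\rho(x,u(y))\leq4r(y)$. The proof of (2) now applies with $4$ in place of $L$, and it gives $\|\be_2\|_\tau\lesssim\lambda|O|^{1/\tau}$.
\end{proof}

\section{Density of smooth functions}
\label{section:HW}

Let $W$ be a matrix weight and $v$ an arbitrary scalar weight on $\Omega$.

\begin{definition}
We say that $W$ satisfies condition $(D_p)$ at $x_0\in\overline\Omega$ if there exist an open cube $Q\ni x_0$ and $U\in\A_p$ such that the functions~\eqref{eqn:abc} satisfy~\eqref{eqn:main}, with the norms taken over $Q\cap\Omega$.
\end{definition}

The condition persists if we shrink $Q$. It implies that $\alpha,\beta\in L^q(Q\cap\Omega)$ for all $q<\infty$. So by Lemma~\ref{lemma:Ap}, for some $\epsilon>0$,
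\begin{equation}\label{eqn:higher}
|W^{1/p}|\in L^{p+\epsilon}(Q\cap\Omega),\qquad|W^{-1/p}|\in L^{p'+\epsilon}(Q\cap\Omega).
\end{equation}

\begin{theorem}\label{thm:main}
Let $1<p<\infty$. If $W$ satisfies $(D_p)$ at every point of $\Omega$, then
\[ \sW^{1,p}_W(\Omega)=\sH^{1,p}_W(\Omega). \]
If $\Omega$ is a bounded Lipschitz domain, $v\in L^1(\Omega)$, and $(D_p)$ holds at every point of $\overline\Omega$, then $C^\infty(\overline\Omega)$ is dense in $\sW^{1,p}_W(\Omega)$.
\end{theorem}

\begin{remark}
To recover Zhikov's theorem, let $W=\omega\omega_0I$ and $U=\omega_0I$, so that $\gamma=1$. By H\"older's inequality, $\|\beta\|_q^p\lesssim\|\omega\|_{L^q(\omega_0)}$ and $\|\alpha\|_q^p\lesssim\|\omega^{-1}\|_{L^q(\omega_0)}$. If~\eqref{eqn:zhikov} holds, then there are $q_j\to\infty$ such that each interval $[q_j/2,q_j]$ contributes at least a fixed amount to~\eqref{eqn:main}.
\end{remark}

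The theorem is a consequence of the following local statement. As in~\cite{Z13}, we argue by duality and test an annihilating functional on truncations.

\begin{prop}\label{prop:local}
Suppose that~\eqref{eqn:main} holds on $Q_\Omega=Q\cap\Omega$, that $v\in L^1(Q_\Omega)$, and that $Q_\Omega=Q\cap D$, where $D$ is either $\R^n$ or a rotated Lipschitz epigraph. If $u\in\sW^{1,p}_W(Q_\Omega)$ vanishes outside a compact subset of $Q$ and $0\leq u\leq1$, then $u$ is a limit in $\sW^{1,p}_W(Q_\Omega)$ of functions in $C_c^\infty(Q)$.
\end{prop}

\begin{proof}
Suppose not. By the Hahn--Banach theorem there is a functional
\[ \ell(\vp)=\int_{Q_\Omega}(h\vp+\bb\cdot\nabla\vp)\,dx,\qquad h/v\in L^{p'}(v),\quad W^{-1/p}\bb\in L^{p'}, \]
that vanishes on $C_c^\infty(Q)$ and satisfies $\ell(u)=2$. Extend $h$ and $\bb$ by zero. Then $h$ and $\bb\cdot\nabla u$ are integrable, and by~\eqref{eqn:higher}, $\bb$ and $\nabla u$ are integrable to a power greater than $1$. By reflecting across $\partial D$ and multiplying by a cut-off function, we extend $u$ to a Sobolev function on $\R^n$ with the same integrability, with values in $[0,1]$ and with compact support in $Q$. Let $f=|\nabla u|$. There exist $\sigma>1$ and $0<\theta<1$ such that for every measurable set $X$,
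\begin{equation}\label{eqn:theta}
\|f\chi_X\|_1+\|\bb\chi_X\|_\sigma\lesssim|X|^\theta .
\end{equation}

Choose $\phi$ so that $x-r\supp\phi\subset D$ for all $x\in D$ and $r>0$, and apply Lemma~\ref{lemma:trunc}. If $\lambda$ is large and $\eta$ is small, then $\ell(u-u_*)=2$, while $\int h(u-u_*)$ and $\int_{O_\lambda}\bb\cdot\nabla u$ are small. For fixed $\lambda$, the first term in~\eqref{eqn:trunc} converges boundedly a.e.\ to $\chi_{O_\lambda^c}\nabla u$ as $\eta\to0$. Hence, for all large $\lambda$ and all $L\geq8$, we can fix $\eta$ so that
\begin{equation}\label{eqn:lower}
1\leq\int_{O_\lambda}\int k(x,y)|\nabla u(y)\cdot\bb(x)|\,dx\,dy+\int|\bb||\be|\,dx .
\end{equation}
By our choice of $\phi$, the product $k(x,y)f(y)|\bb(x)|$ vanishes unless $x,y\in Q_\Omega$.

\medskip
\noindent\emph{Step 1: discarding the extreme values.}
Let $m_0=4/\theta$, and fix a large constant $m$ with $m\theta>nm_0+2$. For $q\geq1$ define the following subsets of $Q_\Omega$:
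\begin{align*}
S_q&=\{e^q<Mf\leq e^{m^2q}\},\qquad S_q'=\{e^{q/m}<|\bb|\leq e^{mq}\},\\
X&=\{|\bb|>e^{mq}\}\cup\{\beta>e^m\|\beta\|_q\},\\
Y&=\{Mf>e^{m^2q}\}\cup\{\alpha>e^{m^2}\|\alpha\|_q\}\cup\{\gamma>e^{m^2}\|\gamma\|_q\}.
\end{align*}
Then $|X|\lesssim e^{-mq}$ and $|Y|\lesssim e^{-m^2q}$. With $V=U^{1/p}$, let
\[ \vf_q=\chi_{S_q\setminus Y}\nabla u,\qquad\bb_q=\chi_{S'_q\setminus X}\bb,\qquad
\Lambda(q)=\|V\vf_q\|_p\|V^{-1}\bb_q\|_{p'}. \]
By Young's inequality,
\[ \Lambda(q)\lesssim\|\alpha\|_q\|\beta\|_q\,\mu(q),\qquad
\mu(q)=\int_{S_q}|W^{1/p}\nabla u|^p+\int_{S_q'}|W^{-1/p}\bb|^{p'}. \]
A given point lies in $S_q$, or in $S'_q$, only for $\log q$ in an interval of length $2\log m$. Thus $\int_1^\infty\mu(q)\,dq/q<\infty$. We will show that for all large $q$,
\begin{equation}\label{eqn:goal}
\Lambda(q)\gtrsim q/\|\gamma\|_q .
\end{equation}
The integrand in~\eqref{eqn:main} is then $\lesssim\mu(q)/q$, which is a contradiction.

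Suppose that $e^q\leq\lambda\leq e^{2q}$ and $8\leq L\leq e^{m_0q}$. By~\eqref{eqn:theta} and properties (1) and (2) of Lemma~\ref{lemma:trunc},
\begin{multline}\label{eqn:negligible}
\int_{O_\lambda}\int k(x,y)\big(f(y)|\bb(x)|-|\vf_q(y)||\bb_q(x)|\big)\,dx\,dy\\
\lesssim e^{q/m}\int_{O_\lambda}f+\|Tf\|_{\sigma'}\|\bb\chi_X\|_\sigma+e^{mq}\int_Yf\\
\lesssim e^{(1/m-\theta)q}+e^{(nm_0+2-m\theta)q}+e^{m(1-m\theta)q},
\end{multline}
and this tends to $0$ as $q\to\infty$.

\medskip
\noindent\emph{Step 2: one truncation.}
Take $\lambda=e^q$ and $L=e^{m_0q}$. Split $\bb$ at height $L^{1/2}$ and use both parts of property (3):
\[ \int|\bb||\be|\leq L^{1/2}\|\be\|_1+\|\bb\chi_{\{|\bb|>L^{1/2}\}}\|_\sigma\|\be\|_{\sigma'}
\lesssim L^{-1/2}+L^{-\theta/2}\lambda\log L . \]
This also tends to $0$. So for large $q$, by~\eqref{eqn:lower}, \eqref{eqn:negligible} and~\eqref{eqn:CG},
\begin{equation}\label{eqn:one}
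\frac12\leq\iint k(x,y)|\vf_q(y)\cdot\bb_q(x)|\,dx\,dy\lesssim\Lambda(q).
\end{equation}

\medskip
\noindent\emph{Step 3: many truncations.}
With $s$ as in Lemma~\ref{lemma:Ap}, now let
\[ L=\exp\big(e^{m^2}\|\gamma\|_q\big),\qquad R=L^{(n+1)s'},\qquad J=\lfloor q/\log R\rfloor. \]
Since $\|\gamma\|_q\geq1/2$ for large $q$, by the choice of $m$ we may assume that $L$ exceeds any given dimensional constant. If $J=0$, then $q\lesssim\|\gamma\|_q$ and~\eqref{eqn:goal} follows from~\eqref{eqn:one}. Otherwise $L\leq e^q$ and $J\approx q/\|\gamma\|_q$, and we must show that $J\lesssim\Lambda(q)$.

Where $\vf_q\neq0$ we have $|V||V^{-1}|\leq L$. Hence, by~\eqref{eqn:scalar},
\begin{equation}\label{eqn:ecc}
\int M_s\vf_q\,M\bb_q\lesssim L\,\Lambda(q).
\end{equation}
For $0\leq j\leq J$ let $\lambda_j=e^qR^j$ and $O_j=O_{\lambda_j}$, and let $k_j$ be the corresponding kernel. By~\eqref{eqn:lower}, \eqref{eqn:negligible} and the first part of property (3),
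\begin{equation}\label{eqn:sum}
\frac J2\leq\sum_{j=0}^{J-1}\int_{O_j}\int k_j(x,y)\Big(|\vf_q(y)\cdot\bb_q(x)|+\frac2L|\vf_q(y)||\bb_q(x)|\Big)dx\,dy .
\end{equation}
The sets $O_j\setminus O_{j+1}$ are disjoint, so by~\eqref{eqn:CG} and~\eqref{eqn:ecc} their total contribution is $\lesssim\Lambda(q)$.

To estimate the contribution of $O_{j+1}$ to the $j$-th term, let $P$ be a Whitney cube of $O_j$. A ball that meets $P$ and on which $f$ has average greater than $\lambda_{j+1}$ must have radius less than $\diam P$. So by the weak $(1,1)$ inequality, $|P\cap O_{j+1}|\leq C|P|/R\leq|P|/2$. By property (2) and H\"older's inequality,
\begin{align*}
\int_{P\cap O_{j+1}}\int k_j(x,y)|\vf_q(y)||\bb_q(x)|\,dx\,dy
&\lesssim L^nR^{-1/s'}|P|\inf_PM_s\vf_q\,\inf_PM\bb_q\\
&\lesssim\frac1L\int_{P\setminus O_{j+1}}M_s\vf_q\,M\bb_q .
\end{align*}
The sets $P\setminus O_{j+1}$ are disjoint as $P$ and $j$ vary. By~\eqref{eqn:ecc}, the rest of~\eqref{eqn:sum} is therefore also $\lesssim\Lambda(q)$. This proves~\eqref{eqn:goal}.
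\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $u\in\sW^{1,p}_W(\Omega)$, then $\max(-N,\min(u,N))\to u$ in norm by dominated convergence. Taking positive and negative parts and rescaling, we may assume that $0\leq u\leq1$. Choose a locally finite cover of $\Omega$ by cubes $Q_i\Subset\Omega$ on which~\eqref{eqn:main} holds, and a partition of unity $\psi_i\in C_c^\infty(Q_i)$. Since $u$ is bounded and $|W|$ is locally integrable, $\psi_iu\in\sW^{1,p}_W(\Omega)$. Given $\epsilon>0$, Proposition~\ref{prop:local} yields $\vp_i\in C_c^\infty(Q_i)$ within $2^{-i}\epsilon$ of $\psi_iu$. Then $\sum_{i\geq1}\vp_i$ is smooth and is within $\epsilon$ of $u$. For the second assertion, argue in the same way with a finite cover of $\overline\Omega$ by small cubes.
\end{proof}

\begin{corollary}\label{cor:expexp}
Let $U\in\A_p$. If~\eqref{eqn:general} holds on a neighborhood of each point of $\Omega$, then $\sW^{1,p}_W(\Omega)=\sH^{1,p}_W(\Omega)$. In particular, this is so if $\exp\exp(c\max(\alpha,\beta)^2)\in L^1_{\rm loc}(\Omega)$ for some $c>0$.
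\end{corollary}

\begin{proof}
If $Z\geq0$ and $e^Z\in L^1(Q)$, then $\|Z\|_q\lesssim q$. By Lemma~\ref{lemma:Ap} this applies to $Z=\gamma$, and so~\eqref{eqn:general} implies~\eqref{eqn:main}. For the last assertion take $Z=\exp(c\max(\alpha,\beta)^2)$. Since $\log Z\leq\log q+Z/q$, we get $\|\alpha\|_q\|\beta\|_q\lesssim\log2q$.
\end{proof}

\section{Periodic cells}
\label{section:cells}

To show that $H\neq W$ we will construct a function $u$ and a divergence free field $\bb$ for which integration by parts fails. The entries of $U$ will be made from maximal functions of $\nabla u$ and $\bb$, so we need the maximal function of each to be small where the other is large. In this section we construct a single step of the iteration.

Let $n\in\{2,3\}$, $\Omega=(0,1)^n$ and $s=9/8$. Write $x=(x',x_n)$, and let $\nabla'$ be the gradient in $x'$. Periodic means $\Z^n$-periodic, and norms of periodic functions are taken over $\Omega$. For $\vp,\psi\geq0$ let
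\[ [\vp,\psi]=\int_\Omega(\vp\,M_s\psi+\psi\,M_s\vp)\,dx. \]
All implicit constants in this section are absolute.

\begin{definition}\label{defn:cell}
A cell of height $N$ and cost $m$ consists of a Lipschitz function $g$, a bounded, divergence free field $\bc$ with mean $e_1$, a locally finite union $\Pi$ of open boxes, and functions $G,H\geq1$, such that $g-x_1$, $\bc$, $\Pi$, $G$, $H$ are periodic and:
\begin{enumerate}
\item $|\Pi\cap\Omega|=1/(2N^2)$; on $\Pi$, $\nabla g=Ne_1$ and $\bc=2Ne_1$; and $|\nabla g||\bc|=0$ a.e.\ off $\Pi$;
\item $|\nabla'g|\leq G\lesssim N$, $|\bc|\leq H\lesssim N$, and $\|G\|_{5/4}+\|H\|_{5/4}\lesssim1$;
\item $[G,H]\lesssim m$.
\end{enumerate}
\end{definition}

We will lower the cost by stacking thin layers that are translated at random. Given an integer $K\geq2$, let $P=K^{n-1}$, and let $(z_j)_{j\in\Z/P\Z}$ be a uniformly random enumeration of $K^{-1}\Z^{n-1}/\Z^{n-1}$. For a periodic, piecewise continuous function $\psi$ define
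\[ \psi^\sharp(x)=\psi(x'-z_j,K^nx_n),\quad j=\lfloor K^nx_n\rfloor;\qquad
\hat\psi(x)=\sup_{|y'-x'|\leq4/K}\psi(y',x_n). \]
Then $\psi^\sharp$ is periodic and has the same distribution as $\psi$. Let $\cM$ denote the one-dimensional operator $M_s$, acting in the variable $x_n$.

\begin{lemma}\label{lemma:shuffle}
If $\vp,\psi\geq0$ are periodic and $\psi$ does not depend on $x_n$ for $|x_n|<1/4$, then
\[ \mathbb E\int_\Omega\vp^\sharp\,M_s\psi^\sharp\lesssim\int_\Omega\vp\,\cM\hat\psi+\|\vp\|_1\|\hat\psi\|_{5/4}. \]
\end{lemma}

\begin{proof}
We may assume that $\|\hat\psi\|_{5/4}=1$. Define $\psi_1$ like $\hat\psi$ but with $2/K$ in place of $4/K$, and let $\theta(x')=\|\psi_1(x',\cdot)\|_{L^s(0,1)}$. Then for every $x'$,
\begin{equation}\label{eqn:sample}
\frac1P\sum_{i\in\Z/P\Z}\theta(x'-z_i)^{5/4}\leq1 .
\end{equation}
Fix $x$ in the $j$-th layer and a ball $B\ni x$. If its radius is at least $1/K$, then $\avgint_B(\psi^\sharp)^s\lesssim1$ by~\eqref{eqn:sample}. Otherwise, this average is dominated by the average of $\psi_1^\sharp(x',\cdot)^s$ over an interval containing $x_n$. The part of this interval in a layer $i\neq j$ contains an endpoint of that layer, and so by our hypothesis the average over this part is at most $4\theta(x'-z_i)^s$. Using~\eqref{eqn:sample} again for long intervals, we get
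\[ M_s\psi^\sharp(x)\lesssim1+(\cM\hat\psi)^\sharp(x)+\theta^++\theta^-,\qquad
\theta^\pm=\max_{1\leq l<P}\Big(\frac1l\sum_{i=1}^l\theta(x'-z_{j\pm i})^s\Big)^{1/s}. \]
Conditionally on $z_j$, the law of $(z_{j\pm i})_{1\leq i<P}$ is invariant under cyclic shifts. If we average over these shifts and apply the maximal theorem on $\ell^{5/(4s)}(\Z/(P-1)\Z)$, then~\eqref{eqn:sample} gives $\mathbb E(\theta^\pm\,|\,z_j)\lesssim1$. Since $\vp^\sharp(x)$ depends only on $z_j$, the lemma follows.
\end{proof}

In three dimensions each layer carries a truncated version of Zhikov's checkerboard~\cite{Z98}.

\begin{lemma}\label{lemma:cell3}
Let $n=3$. For every integer $N\geq2$ there is a cell of height $N$ and cost $1$ such that $|\partial_3g|\lesssim N^3$ and $c_3=0$.
\end{lemma}

\begin{proof}
On $[-\frac12,\frac12]^2$ let $(g_0,h_0)(x')=x'/\max(2|x'|_\infty,1/N)$. This map is the identity on the boundary; extend it so that it differs from the identity by a periodic map. It equals $Nx'$ on the square $S=\{|x'|_\infty<1/(2N)\}$. Off $S$, $g_0=\pm\frac12$ where $|x_1|>|x_2|$, and $h_0=\pm\frac12$ where $|x_2|>|x_1|$. Let $\zeta=\min(N,1/|x'|)$. For a suitable $C$, $1+|\nabla g_0|\leq G_0$ and $2|\nabla h_0|\leq H_0$, where $G_0$ and $H_0$ are the periodic extensions of
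\[ C+C\zeta\chi_{\{|x_1|\leq|x_2|+1/N\}},\qquad C+C\zeta\chi_{\{|x_2|\leq|x_1|+1/N\}}. \]
Take $K=N$. Then $\hat G_0,\hat H_0\lesssim\zeta$, and one of the two is $\lesssim1$ unless $x'$ is within $C/N$ of a diagonal. Hence $\|\hat G_0\|_{5/4}+\|\hat H_0\|_{5/4}\lesssim1$, and
\[ \int\hat G_0\hat H_0\lesssim\int\zeta+\frac1N\int_0^1\min(N,1/\rho)^2\,d\rho\lesssim1 . \]

Let $\vartheta(x_3)=\min(1,4\dist(x_3,\Z))$ and define
\[ g=x_1+\big(\vartheta\,(g_0-x_1)\big)^\sharp,\qquad
\bc=\big(2\chi_{\{\vartheta=1\}}(\partial_2h_0,-\partial_1h_0,0)\big)^\sharp. \]
The function $g$ is Lipschitz since $\vartheta$ vanishes between layers, and $\bc$ is divergence free on each horizontal plane. Let $G=G_0^\sharp$ and $H=H_0^\sharp$, and let $\Pi$ be the set obtained in the same way from $S\times(\frac14,\frac34)$. By Lemma~\ref{lemma:shuffle}, $[G,H]\lesssim1$ for some enumeration. The other properties are immediate.
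\end{proof}

In the plane the layers are too thin for this, and we concentrate the two gradients alternately.

\begin{lemma}\label{lemma:cell2}
Let $n=2$ and $N=2^\nu$, where $\nu\geq8$ is an integer. There exist a cell of height $N$ and cost $\log\nu$, and a periodic function $0\leq\tilde H\leq H$, such that
\[ |\partial_2g|\leq N^6G,\qquad|c_2|\leq N^{-6}\tilde H,\qquad[N\chi_\Pi,\tilde H]\lesssim N^{-1/2}. \]
\end{lemma}

\begin{proof}
Let $m$ be the even integer with $2^{m+1}\leq\nu<2^{m+3}$. Let $\delta_0=1$, $\delta_i=2^{-\lfloor2^{i-m}(\nu-2m)\rfloor}$ for $1\leq i\leq m$, and $\delta_{m+1}=\delta_m$. Then $N=4^m/\delta_m$, and $\delta_i^2\lesssim\delta_{i+1}\leq\delta_i/2$ for $i<m$.

We first construct Lipschitz functions $a_i,b_i^\pm$ on $[0,1]$ and finite unions $Y_i$ of open intervals, $0\leq i\leq m$. Begin with
\[ a_0(y)=\max(0,\min(1,2y-\tfrac12)),\quad b_0^-=0,\quad b_0^+=1,\quad Y_0=(\tfrac14,\tfrac34), \]
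and let $Y_{-1}=Y_{-2}=[0,1]$. Let $\sigma^\pm$ and $\theta$ be continuous on $\R$ and affine between consecutive points of $\frac14\Z$, with $\sigma^\pm(w)-w$ and $\theta(w)$ of period $1$, and with the following values at $0,\frac14,\frac12,\frac34,1$:
\[ \sigma^+:\ 0,1,1,1,1;\qquad\sigma^-:\ 0,0,0,1,1;\qquad\theta:\ 1,1,0,0,1 . \]
On $Y_i$, with $w=a_i/\delta_{i+1}$, define
\[ b_{i+1}^\pm=\delta_{i+1}\sigma^\pm(w),\qquad a_{i+1}=\theta(w)b_i^++(1-\theta(w))b_i^-, \]
and let $Y_{i+1}=\{y\in Y_i:w\in(\frac14,\frac12)+\Z\}$. Off $Y_i$ let $b_{i+1}^\pm=a_i$ and $a_{i+1}=b_i^+$. By induction, considering the four quarters of each period of $w$ in turn, we have the following.
\begin{enumerate}
\item[(a)] $|Y_i|=4^{-i}/2$. On each component of $Y_i$, $a_i$ has slope $2(-4)^i/\delta_i$ and endpoint values in $\delta_i\Z$, and $b_i^\pm$ are constants in $\delta_i\Z$ with $b_i^+-b_i^-=\delta_i$.
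\item[(b)] At each point outside $Y_i$, either $a_i\in\delta_i\Z$ or $b_i^+=b_i^-\in\delta_i\Z$.
\item[(c)] $|b_i^+-b_i^-|\leq\delta_i\chi_{Y_{i-1}}$.
\item[(d)] $|a_i'|$ and $|(b_{i+1}^\pm)'|$ are at most $8\Lambda_i$, where $\Lambda_i=\sum_{l=0}^i4^l\delta_l^{-1}\chi_{Y_{l-2}}$.
\end{enumerate}

Next we define $(h_0,g_0)$ as functions of $(t,y)\in[0,1]^2$. Let $T_0=[0,1]$ and $T_{m+1}=\emptyset$, and for $1\leq i\leq m$ let $T_i$ be the open interval centered at $\frac12$ of length $4^{-i}\delta_i\delta_{i+1}$. At the endpoints of $T_i$ let $(h_0,g_0)$ equal $(a_i,b_i^\pm)$ if $i$ is even and $(b_i^\pm,a_i)$ if $i$ is odd, with the sign $-$ on the left and $+$ on the right. For $i<m$, as $t$ crosses either component of $T_i\setminus T_{i+1}$ toward the center, make the two moves
\[ (a_i,b_i^\pm)\longrightarrow(b_{i+1}^\pm,b_i^\pm)\longrightarrow(b_{i+1}^\pm,a_{i+1}), \]
each by linear interpolation over half of the component. (For odd $i$ these pairs are $(g_0,h_0)$.) On $T_m$ let $h_0=a_m$, and let $g_0$ pass linearly from $b_m^-$ to $b_m^+$. For $y\leq\frac14$ and for $y\geq\frac34$, $h_0$ is constant and $g_0$ is a function of $t$ with derivative $\lesssim1$. There we redefine $g_0$ by linear interpolation in $y$, so that $g_0=t$ when $y=0,1$. Now $g_0-t$ and $h_0-y$ extend to periodic Lipschitz functions that vanish for $y\in\Z$.

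The set $\Pi_0=T_m\times Y_m$ has measure $1/(2N^2)$, and on it $\nabla g_0=(N,0)$ and $\nabla h_0=(0,2N)$. At every other point, one of $g_0,h_0$ lies in $\delta_m\Z$. During a first move, and on $T_m$, this follows from (a) and (b). During a second move it holds because $b_{i+1}^\pm\notin\delta_{i+1}\Z$ implies $a_{i+1}=b_i^\pm\in\delta_i\Z$. Hence $|\nabla g_0||\nabla h_0|=0$ a.e.\ off $\Pi_0$.

The two moves change an entry by at most $\delta_{i+1}\chi_{Y_i}$ and $\delta_i\chi_{Y_{i-1}}$, respectively. With (c) and (d), this shows that $|\nabla g_0|\leq G_0$ and $|\nabla h_0|\leq H_0$, where for $t\in T_i\setminus T_{i+1}$ the functions $G_0$ and $H_0$ are $C\Lambda_i(y)$ and $C\Lambda_{i+1}(y)$, the odd index being assigned to $G_0$. We have $\Lambda_i\lesssim N$, and $\|\Lambda_i\|_\tau\lesssim4^{i/\tau'}/\delta_i$ for $\tau=\frac54,2$. Take $K=N^3$. Since $|T_m|\geq4/K$, the functions $\hat G_0$ and $\hat H_0$ obey the same bounds with each $T_i$ tripled. Therefore,
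\begin{gather*}
\int(\hat G_0+\hat H_0)^{5/4}\lesssim\sum_{i=0}^m\delta_i\delta_{i+1}^{-1/4}\lesssim1,\\
\int(G_0\cM\hat H_0+H_0\cM\hat G_0)\lesssim\sum_{i=0}^m|T_i|\|\Lambda_i\|_2\|\Lambda_{i+1}\|_2\lesssim m .
\end{gather*}

Finally, let $g=x_1+(g_0-t)^\sharp$, $h=x_2+N^{-6}(h_0-y)^\sharp$ and $\bc=(\partial_2h,-\partial_1h)$. Let $G=G_0^\sharp$, $H=H_0^\sharp$ and $\chi_\Pi=\chi_{\Pi_0}^\sharp$. Since $\partial_th_0=0$ for $t\in T_m$, we can take $\tilde H=\tilde H_0^\sharp$, where $\tilde H_0=H_0\chi_{\{t\notin T_m\}}$. By Lemma~\ref{lemma:shuffle}, $\mathbb E[G,H]\lesssim m$. When we apply that lemma to $N\chi_{\Pi_0}$ and $\tilde H_0$, in either order, the integrand on the right vanishes unless $\dist(t,\partial T_m)\leq4/K$. Hence
\[ \mathbb E[N\chi_\Pi,\tilde H]\lesssim N^2/K+N\cdot N^{-8/5}\lesssim N^{-1/2}. \]
By Chebyshev's inequality, some enumeration satisfies both bounds.
\end{proof}

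\section{Sharpness of the divergence condition}
\label{section:sharp}

\begin{theorem}\label{thm:sharp}
Let $1<p<\infty$ and $\Omega=(0,1)^n$. Let $\oa,\ob,\og:[1,\infty)\to[1,\infty)$ be non-decreasing, with $\og(q)/q$ non-increasing. Suppose that either
\begin{enumerate}
\item $n\geq3$ and $\displaystyle\int_1^\infty\frac{dq}{\oa(q)\ob(q)\og(q)}<\infty$, or
\item $n=2$, $\og(q)=q$ and $\displaystyle\int_1^\infty\frac{\log q\;dq}{q\,\oa(q)\ob(q)}<\infty$.
\end{enumerate}
Then there exist a diagonal $U\in\A_p$ and a scalar function $\omega$ such that $W=\omega U$ is integrable on $\Omega$,
\[ \|\alpha\|_q\lesssim\oa(q),\qquad\|\beta\|_q\lesssim\ob(q),\qquad\|\gamma\|_q\lesssim\og(q)\qquad(q\geq1), \]
and $\sW^{1,p}_W(\Omega)\neq\sH^{1,p}_W(\Omega)$ for every weight $v\in L^1(\Omega)$.
\end{theorem}

\begin{remark}
Take $\og(q)=q$ and let $\oa=\ob$ be a power of $\log eq$. By Chebyshev's inequality we see that the integrability of $\exp\exp(\max(\alpha,\beta)^a)$ does not imply $H=W$ if $a<2$ and $n\geq3$, or if $a<1$ and $n=2$. By Corollary~\ref{cor:expexp}, it does if $a=2$. We do not know the critical value of $a$ in the plane.
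\end{remark}

\begin{proof}
We give the construction for $n=2,3$, and treat $n>3$ at the end. Let $\kappa=\oa\ob$. Let $m(q)=1$ if $n=3$ and $m(q)=\log eq$ if $n=2$, so that $\int_1^\infty m/(\kappa\og)<\infty$.

We may assume that $\oa(q)/q^2$ and $\ob(q)/q^2$ are non-increasing. To see this, replace $\oa(q)$ by $\inf_{1\leq r\leq q}\oa(r)(q/r)^2$, and do the same for $\ob$. The new integrand is at most
\[ \frac{m(q)}{q^2}\sup_{r\leq q}\frac{r^2}{\kappa(r)\og(r)}\leq\frac{m(q)}{q^2}\Big(1+2\int_1^q\frac{r\,dr}{\kappa(r)\og(r)}\Big), \]
and this is integrable by Fubini's theorem.

Let $\epsilon=1/(240p'\og(1))$ and $\xi_0=1$. For $k\geq0$ let $q_k=1+\log\xi_k$, let $N_k$ be the least power of $2$ with $N_k\geq2^8e^{\epsilon\og(q_k)}$, and let
\[ \xi_{k+1}=N_k\xi_k,\qquad\eta_k=2^k\xi_k,\qquad m_k=m(q_k). \]
Then $N_k$ is non-decreasing, $N_k\lesssim\xi_k^{1/240}$, $q_{k+1}\approx q_k$ and $q_{k+1}-q_k\approx\og(q_{k+1})$. Hence
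\begin{equation}\label{eqn:summable}
\sum_k\frac{m_k}{\kappa(q_k)}<\infty .
\end{equation}
Let $(g_k,\bc_k,\Pi_k,G_k,H_k)$ be the cell of height $N_k$ from Lemma~\ref{lemma:cell3} or~\ref{lemma:cell2}; its cost is $\lesssim m_k$. There is a bounded, periodic, skew-symmetric matrix field $\mathcal P_k$ with $\Div\mathcal P_k=\bc_k-e_1$: take the entries $\partial_l\zeta_i-\partial_i\zeta_l$, where $\zeta$ is periodic and $\Delta\zeta=\bc_k-e_1$.

\medskip
\noindent\emph{Step 1: the iteration.}
We insert the cells into one another, as in convex integration (cf.~\cite{MSv}). Let $\Sigma_0=\Omega$, $u_0=x_1$ and $\bb_0=e_1$. Suppose that $\Sigma_k$ is a finite union of open boxes, that $|\Sigma_k|<2/(\xi_k\eta_k)$, and that $\nabla u_k=\xi_ke_1$ and $\bb_k=\eta_ke_1$ on $\Sigma_k$. Let $D_k=C\eta_kN_k^7$, where $C$ is a large absolute constant. Choose a finite union of open boxes $\Sigma_k'\Subset\Sigma_k$ with
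\begin{equation}\label{eqn:margin}
|\Sigma_k\setminus\Sigma_k'|\leq\big(2^{k+2}D_k^{p+p'}\big)^{-11},
\end{equation}
and $\psi_k\in C_c^\infty(\Sigma_k)$ with $0\leq\psi_k\leq1$ and $\psi_k=1$ on $\Sigma_k'$. For a small $r_k>0$ let
\begin{gather*}
u_{k+1}=u_k+\xi_k\psi_k\big(r_kg_k(x/r_k)-x_1\big),\qquad
\bb_{k+1}=\bb_k+\eta_kr_k\Div\big(\psi_k\mathcal P_k(x/r_k)\big),\\
\Sigma_{k+1}=\Sigma_k'\cap r_k\Pi_k,\qquad
\Phi_k=\xi_kG_k(x/r_k)\chi_{\Sigma_k},\qquad\Psi_k=\eta_kH_k(x/r_k)\chi_{\Sigma_k}.
\end{gather*}
If $n=2$, define $\tilde\Psi_k$ like $\Psi_k$, using $\tilde H_k$. If $r_k$ is small enough, then the inductive hypothesis holds for $k+1$, $|u_{k+1}-u_k|\leq2^{-k}$, $|\nabla u_{k+1}|+|\bb_{k+1}|\leq D_k$ on $\Sigma_k$, and
\begin{equation}\label{eqn:norms}
\|\Phi_k\|_{5/4}\lesssim\xi_k|\Sigma_k|^{4/5},\qquad\|\Psi_k\|_{5/4}\lesssim\eta_k|\Sigma_k|^{4/5}.
\end{equation}

We will impose further conditions on $r_k$. Let $\vp,\psi\geq0$ be bounded and periodic, write $\vp_r=\vp(x/r)\chi_{\Sigma_k}$ and similarly for $\psi$, and let $\Theta\geq0$ be bounded. Then
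\[ \limsup_{r\to0}\,[\vp_r,\psi_r]\leq|\Sigma_k|[\vp,\psi],\qquad
\limsup_{r\to0}\,[\vp_r,\Theta]\lesssim\|\vp\|_{5/4}[\chi_{\Sigma_k},\Theta]. \]
Both follow from the weak convergence of rescaled periodic functions to their means. On $\Sigma_k$ we use that $M_s\vp_r\leq(M_s\vp)(x/r)$. Off $\overline{\Sigma_k}$ we use that $M_s\vp_r\to\|\vp\|_sM_s\chi_{\Sigma_k}$ boundedly; this holds because the integrals $\int_B\vp_r^s$ converge uniformly over all balls $B$. Since $\xi_k\chi_{\Sigma_k}\leq\Phi_{k-1}$ and $\eta_k\chi_{\Sigma_k}\leq\Psi_{k-1}$, we can choose the $r_k$ successively so that
\begin{equation}\label{eqn:near}
[\Phi_k,\Psi_k]+[\Phi_{k+1},\Psi_k]+[\Phi_k,\Psi_{k+1}]\lesssim m_k .
\end{equation}
If $n=2$, we can also ensure that $[\xi_{k+1}\chi_{\Sigma_{k+1}},\tilde\Psi_k]\lesssim N_k^{-1/2}$, and then that
\begin{equation}\label{eqn:near2}
[\Phi_{k+1},\tilde\Psi_k]\lesssim N_k^{-1/2}.
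\end{equation}

For $k\geq j+2$ we use H\"older's inequality. We have $\|\Phi_j\|_5\lesssim\xi_{j+1}|\Sigma_j|^{1/5}$ and $\|\Psi_j\|_5\lesssim\eta_{j+1}|\Sigma_j|^{1/5}$, and so by~\eqref{eqn:norms},
\begin{equation}\label{eqn:far}
[\Phi_j,\Psi_k]+[\Phi_k,\Psi_j]\lesssim N_j^{2/5}\prod_{j<i<k}N_i^{-1/2}\leq\prod_{j<i<k}N_i^{-1/10}.
\end{equation}

Since $\sum D_k|\Sigma_k|<\infty$, $u_k$ converges uniformly and in $W^{1,1}(\Omega)$ to a function $u$, and $\bb_k$ converges in $L^1$ to a divergence free field $\bb$. Both $u-x_1$ and $\bb-e_1$ have compact support in $\Omega$. Almost everywhere on $\Sigma_k\setminus\Sigma_{k+1}$ we have $\nabla u=\nabla u_{k+1}$ and $\bb=\bb_{k+1}$. In particular, $|\nabla u||\bb|=0$ a.e.\ on $\Sigma_k'\setminus\Sigma_{k+1}$. By~\eqref{eqn:margin}, $\int|\nabla u\cdot\bb|\leq1/2$, and since $\int\partial_1u=1$,
\begin{equation}\label{eqn:defect}
\int_\Omega\nabla u\cdot(\bb-e_1)\,dx\neq0 .
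\end{equation}

\medskip
\noindent\emph{Step 2: the $\A_p$ weight.}
By~\eqref{eqn:norms}, the series $\sum N_k^6\Phi_k$ and $\sum\Psi_k$ converge in $L^{5/4}$. For $i<n$ let
\[ w_i=M_s\Big(1+\sum_k\Psi_k\Big),\qquad\sigma_i=e\,M_s\Big(1+\sum_k\Phi_k\Big), \]
and let $t=\log\sigma_1$. Then $t\geq1$ everywhere and $t\geq q_k$ on $\Sigma_k$. If $n=3$, let $w_3=w_1$ and $\sigma_3=\sigma_1e^{3p'\epsilon\og(t)}$. If $n=2$, let
\[ w_2=M_s\Big(1+\sum_kN_k^{-6}\tilde\Psi_k\Big),\qquad\sigma_2=M_s\Big(1+\sum_kN_k^6\Phi_k\Big). \]
All of these functions are in $L^{6/5}(\Omega)$. We claim that for $1\leq i\leq n$,
\begin{equation}\label{eqn:energy}
\int_{\Sigma_k'\setminus\Sigma_{k+1}}\big(|\partial_iu|^pw_i\sigma_i^{1-p}+|b_i|^{p'}w_i^{1-p'}\sigma_i\big)\,dx\lesssim m_k .
\end{equation}
If $i<n$, then on this set $|\partial_iu|\leq\Phi_k\leq\sigma_1$ and $|b_i|\leq\Psi_k\leq w_1$. The integrand is thus at most $\Phi_kw_1+\Psi_k\sigma_1$, and the claim follows by summing~\eqref{eqn:near} and~\eqref{eqn:far}. If $i=n=3$, then $b_3=0$ and $|\partial_3u|\lesssim\xi_kN_k^3\lesssim\Phi_ke^{3\epsilon\og(t)}$, so the integrand is $\lesssim\Phi_kw_1$.

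If $i=n=2$, then the integrand is at most $N_k^6\Phi_kw_2+N_k^{-6}\tilde\Psi_k\sigma_2$. The constant terms in $w_2$ and $\sigma_2$ contribute $\lesssim N_k^6/\xi_k\lesssim1$. The other terms are bounded by expressions $(N_l/N_j)^6[\Phi_l,\tilde\Psi_j]$, in which $l$ or $j$ equals $k$. For $l\leq j$, such an expression is at most $[\Phi_l,\Psi_j]$. For $l>j$ we have $N_l/N_j\leq2(N_j\cdots N_{l-1})^\epsilon$. So by~\eqref{eqn:near2} and~\eqref{eqn:far} the expression is $\lesssim(N_{j+1}\cdots N_{l-1})^{-1/20}$, where the empty product is $1$. Summing, we get~\eqref{eqn:energy}.

Now define
\[ U=\oa(t)^{p-1}\ob(t)^{-1}\diag\big(w_i\sigma_i^{1-p}\big). \]
To see that $U\in\A_p$, let $F>0$ be non-decreasing and suppose that for some $0<a<s$, $F(\tau')\lesssim e^{a(\tau'-\tau)}F(\tau)$ whenever $\tau'\geq\tau\geq1$. Since $e^{at}\in A_1$, comparing $t$ with its infimum on a cube shows that $F(t)\in A_1$. This applies to all positive powers of $\oa(t)$ and $\ob(t)$. It also applies to $\sigma_3^{11/10}$, since $\og$ is $\og(1)$-Lipschitz. The remaining $w_i^{11/10}$ and $\sigma_i^{11/10}$ are in $A_1$ because $11/10<s$. By H\"older's inequality, $w_i\oa(t)^{p-1}$ and $\sigma_i\ob(t)^{1/(p-1)}$ are in $A_1$, and so each diagonal entry of $U$ is in $A_p$.

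\medskip
\noindent\emph{Step 3: the perturbation.}
Let $\omega=\oa(t)^{-p}$ where $\bb=0$ and $\omega=\ob(t)^p$ elsewhere, and let $W=\omega U$. Then $\alpha\leq\oa(t)$ and $\beta\leq\ob(t)$, and if $n=3$, $\gamma=1+3\epsilon\og(t)$. Since $e^t\in L^1(\Omega)$, $\|t\|_q\lesssim q$. Hence
\[ \|\oa(t)\|_q\leq\oa(q)\big\|1+(t/q)^2\big\|_q\lesssim\oa(q), \]
and the same argument applies to $\ob$ and $\og$. If $n=2$, the bound $\|\gamma\|_q\lesssim q$ is automatic. We also see that $|W|$ and $|W^{-p'/p}|$ are in $L^{11/10}(\Omega)$.

Where $\bb=0$ we have $W_{ii}=w_i\sigma_i^{1-p}/\kappa(t)$, and where $\bb\neq0$ we have $W_{ii}^{1-p'}=w_i^{1-p'}\sigma_i/\kappa(t)$. Apply~\eqref{eqn:energy} on $\Sigma_k'\setminus\Sigma_{k+1}$, where $|\nabla u||\bb|=0$, and apply H\"older's inequality and~\eqref{eqn:margin} on $\Sigma_k\setminus\Sigma_k'$. By~\eqref{eqn:summable},
\[ \int_\Omega\big(|W^{1/p}\nabla u|^p+|W^{-1/p}\bb|^{p'}\big)\,dx\lesssim\sum_k\Big(\frac{m_k}{\kappa(q_k)}+2^{-k}\Big)<\infty . \]
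Since $u$ is bounded, $u\in\sW^{1,p}_W(\Omega)$. Moreover, $\vp\mapsto\int\nabla\vp\cdot(\bb-e_1)$ is a bounded functional on this space. It vanishes on smooth functions, because $\bb-e_1$ is divergence free and has compact support. By~\eqref{eqn:defect}, $u\notin\sH^{1,p}_W(\Omega)$.

If $n>3$, regard the three-dimensional example as independent of $x_4,\ldots,x_n$, and let $U_{ii}=U_{11}$ and $b_i=0$ for $i>3$. By Fubini's theorem the same conclusions hold.
\end{proof}

\section{The case $p=1$}
\label{section:p=1}

The theorem in~\cite{CMR} includes $p=1$. We conclude by showing that at this endpoint it has no extension of the kind we have proved, even when $U=I$. The example places checkerboards along a Cantor set, a device that is used in~\cite{BDS,FMM}.

\begin{prop}
Let $n\geq2$ and $\Omega=(-2,2)^n$, and let $\ob:[1,\infty)\to[1,\infty)$ be non-decreasing and unbounded. There exists $\omega\geq1$ with $\|\omega\|_q\lesssim\ob(q)$ such that $\sW^{1,1}_W(\Omega)\neq\sH^{1,1}_W(\Omega)$ for $W=\omega I$ and $v=\omega$.
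\end{prop}

\begin{proof}
It suffices to treat $n=2$, since we can add dummy variables. Let $\ell_0=1$, and choose $\ell_k$ so that $\ell_{k-1}/\ell_k$ is an even integer and $4^k\ell_k^{1/q}\leq\ob(q)$ for all $q\geq1$. Starting from $[0,1]$, at the $k$-th step divide each interval into closed intervals of length $\ell_k$ and keep every second one. This yields a compact null set $E$. Its natural probability measure $\nu$ satisfies $\nu(I)\lesssim2^k|I|$ for intervals with $|I|\geq\ell_k$. Let
\[ \bb(x)=\frac1{2|x_1|}\int_{|x_2-y|<|x_1|}\Big(1,\frac{x_2-y}{x_1}\Big)\,d\nu(y),\qquad\omega=1+|\bb|. \]
Then $|\bb|\lesssim2^k$ for $|x_1|\geq\ell_k$, and so $\|\omega\|_q\lesssim\sum_k2^k\ell_k^{1/q}\lesssim\ob(q)$. If we integrate along the lines through $(0,y)$, we get that for $\vp\in C_c^\infty(\Omega)$,
\[ \int_{\{\pm x_1>0\}}\bb\cdot\nabla\vp\,dx=\mp\int\vp(0,y)\,d\nu(y). \]

Let $d=\dist(x_2,E)$ and $u=\max(-1,\min(1,x_1/d))$. Since $|E|=0$, $u$ is the limit in $W^{1,1}(\Omega)$, as $\epsilon\to0$, of the Lipschitz functions defined with $d+\epsilon$ in place of $d$. Where $\bb\neq0$ we have $|x_1|>d$, so there $u=\operatorname{sgn}x_1$ and $\nabla u=0$. Hence $u\in\sW^{1,1}_W(\Omega)$. Fix $\psi\in C_c^\infty(\Omega)$ equal to $1$ on $\{0\}\times E$. The functional $\vp\mapsto\int\bb\cdot\nabla(\psi\vp)$ is bounded on $\sW^{1,1}_W(\Omega)$, vanishes on smooth functions, and takes the value $-2$ at $u$.
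\end{proof}

\end{document}
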